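# The spectral shift density at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader proved that the spectral shift function of a truncated potential, divided by the interaction volume, converges after smearing in the energy. We remove the smearing, both in the bulk and for layers of any codimension. Convergence holds at every continuity point of the limit, with the possible exception of zero energy in dimension two. We also prove a pointwise Cwikel–Lieb–Rozenblum bound for the spectral shift function at positive energy. The integrated density of surface states is shown to be locally bounded, and Hölder continuous for sign-definite single-site potentials with Hölder distributed couplings. For repulsive potentials near a hyperplane it has locally bounded variation, which answers a question of Kostrykin and Schrader in that case.

## 1. Introduction

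### Setting

Let $d=d_1+d_2\ge2$, with $d_1\ge1$ and $d_2\ge0$. Write $X=(x,y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, with dual variable $k=(p,q)$, and let $Q=[-\frac12,\frac12]^{d_2}$. The *bulk* case is $d_2=0$, in which $y,q,Q$ are omitted. The *surface* case is $d_2\ge1$.

Put $H_0=-\Delta$ and $D=-i\nabla$. The closed $R$-neighbourhood of a set $S$ is denoted $S^R$. Set
$$\mathcal R=\mathbb R\quad(d\ge3),\qquad \mathcal R=\mathbb R\setminus\{0\}\quad(d=2).$$

A potential $V$ is *admissible* if it is real, compactly supported and in the Kato class. Let $\xi(\cdot\,;V)$ be the spectral shift function of $(H_0+V,H_0)$, normalised to vanish near $-\infty$. We fix any version whose value at each point lies between its essential lower and upper limits there. This covers the usual choices: minus the eigenvalue counting function at negative energies, and the continuous scattering phase at positive energies. With this convention, an almost everywhere bound by a continuous function holds everywhere.

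The *alloy model* is
$$V_\omega(x,y)=\sum_{j\in\mathbb Z^{d_1}}\alpha_j(\omega)\,U(x-j,y).$$
Here the $\alpha_j$ are bounded i.i.d. real variables, and the real function $U$ is supported in $[-\frac12,\frac12]^d$ and belongs to $L^r$ for some $r\ge2$, $r>d/2$. We write $V_{\omega,n}$ for the restriction of $V_\omega$ to $\Lambda_n\times Q$, where $\Lambda_n=[-n-\frac12,n+\frac12]^{d_1}$.

### Previous results

Kostrykin and Schrader [1] proved the following. Both limits are in the sense of distributions in the energy.

* **Bulk** [1, Corollaries 2.10 and 5.2]. Suppose that $V_+$ is locally Kato, $V_-$ is Kato, and $H_0+V$ has an integrated density of states $N$. Then $\xi(\cdot\,;1_\Lambda V)/|\Lambda|\to N_0-N$ along boxes tending to $\mathbb R^d$, where $N_0$ is the free integrated density of states. This applies almost surely to the alloy model.
* **Surface** [1, Corollary 5.5]. Almost surely, $\xi(\cdot\,;V_{\omega,n})/|\Lambda_n|$ has a non-random limit $-N_s$. The distribution $N_s'$ is the density of surface states introduced in [4].

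They obtained convergence at a fixed energy for $d=1$ in [2], and at negative energies in [1].

In [3] they used the $L^p$ bounds of [5] to show that $N_s\in L^p_{\rm loc}$ for all $p<\infty$. They asked whether $N_s$ is more regular, and in particular whether it has locally bounded variation; see also the survey [16]. Below the spectrum of $H_0$ the function $N_s$ is monotone and Wegner estimates are available [17], so the problem concerns positive energies.

The bounds of [5] were sharpened to exponential integrability in [6], which still does not give boundedness. Pointwise bounds on $\xi$ were proved by Sobolev [7] and Pushnitski [8]. To my knowledge, the existing pointwise bounds at positive energy use weighted norms or otherwise grow faster than the volume of the support.

After rescaling, a cube in the bulk is a semiclassical black box. The Breit–Wigner theory of [12, 13] therefore suggests another route to that special case of Corollary 2 below. Its errors are measured by the $d$-th power of the diameter, so it does not reach elongated boxes or layers.

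### New results

The main theorem turns distributional convergence into convergence at fixed energy. It needs no uniform bound on the potentials.

**Theorem 1.** Let $\Lambda_n\subset\mathbb R^{d_1}$ be compact sets of positive measure with $|\Lambda_n^R|/|\Lambda_n|\to1$ for every $R>0$. Let $V_n$ be admissible and supported in $\Lambda_n\times Q$. Suppose that $u_n=\xi(\cdot\,;V_n)/|\Lambda_n|$ converges in $\mathcal D'(\mathcal R)$.

Then the limit is a locally bounded function $u$ with one-sided limits at every point of $\mathcal R$. Whenever $\lambda_n\to\lambda\in\mathcal R$,
$$u(\lambda+0)\le\liminf_n u_n(\lambda_n)\le\limsup_n u_n(\lambda_n)\le u(\lambda-0).\tag{1.1}$$
In particular, $u_n\to u$ outside the at most countable set of jumps of $u$, and uniformly on compact sets of continuity points.

Combining this with [1] gives the following.

**Corollary 2.**

(a) Under the bulk hypotheses above,
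$$\lim_{\Lambda\to\mathbb R^d}\frac{\xi(\lambda;1_\Lambda V)}{|\Lambda|}=N_0(\lambda)-N(\lambda)$$
at every continuity point $\lambda\in\mathcal R$ of $N$. The convergence is locally uniform on $\mathcal R$ if $N$ is continuous. By Bourgain and Klein [11], $N$ is continuous whenever $V$ is bounded and $d\le3$.

(b) In the surface alloy model, $N_s$ is locally bounded on $\mathcal R$, and its only possible discontinuities there are upward jumps. Almost surely, $\xi(\lambda;V_{\omega,n})/|\Lambda_n|\to-N_s(\lambda)$ simultaneously at all continuity points $\lambda\in\mathcal R$.

The next bound holds for supports of any shape. We write $V=V_+-V_-$ with $V_\pm=\max(\pm V,0)$.

**Theorem 3.** Let $r\ge d/2$ and $r>1$. For every admissible $V$ and every $\lambda>0$,
$$-C_d\lambda^{\frac d2-1}\!\int V_--C_{d,r}\lambda^{\frac d2-r}\!\int V_-^r\ \le\ \xi(\lambda;V)\ \le\ C_d\lambda^{\frac d2-1}\!\int V_+ .$$

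The upper bound is a constant times the first Born approximation. For $d\ge3$ and $r=d/2$, the size of the lower bound is comparable to the phase space volume $\int[(\lambda+V_-)^{d/2}-\lambda^{d/2}]$.

**Theorem 4.** Consider the surface alloy model with $U\ge0$.

(a) Let $\gamma(s)=\sup_t\mathbb P(\alpha_0\in[t,t+s])$. For $\lambda,\mu$ in a compact interval $I\subset\mathcal R$ with $|\lambda-\mu|\le\varepsilon\le\frac12$,
$$|N_s(\lambda)-N_s(\mu)|\le C\big(\varepsilon^{1/13}+\gamma(\sqrt\varepsilon)\,|\log\varepsilon|^d\big).$$
Thus, if the coupling distribution is Hölder continuous, then $N_s$ is locally Hölder continuous on $\mathcal R$ and the convergence in Corollary 2(b) is locally uniform.

(b) If $d_2=1$ and $\alpha_j\ge0$, then $N_s$ has locally bounded variation on $\mathbb R$. Equivalently, the density of surface states is a signed Radon measure. No regularity of the coupling distribution is needed.

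The exponents are not optimised. I do not settle bounded variation for potentials with a negative part or for $d_2\ge2$.

Theorem 1 rests on a one-sided estimate, Proposition 8: the spectral shift function may fall abruptly, but it cannot rise abruptly. This is a version, proportional to the volume, of Wigner's causality bound on the time delay [15].

## 2. The index formula

We use the standard chain rule and monotonicity of $\xi$ [18]. Monotonicity says that $V\le V'$ implies $\xi(\cdot\,;V)\le\xi(\cdot\,;V')$ almost everywhere.

For a self-adjoint operator $A$, let $P(A)=1_{(-\infty,0)}(A)$ and $n_-(A)=\operatorname{rank}P(A)$. For orthogonal projections with compact difference, put
$$\operatorname{ind}(P,P')=\dim(\operatorname{ran}P\cap\ker P')-\dim(\ker P\cap\operatorname{ran}P').$$
This index is additive along chains of such projections. The form of $A'-A$ is negative on $\operatorname{ran}P(A')\cap\ker P(A)$, so
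$$\operatorname{ind}(P(A'),P(A))\le n_-(A'-A).\tag{2.1}$$

For admissible $V$, set $G=|V|^{1/2}$ and
$$T(E)=G(H_0-E-i0)^{-1}G,\qquad K_\theta(E)=\operatorname{Re}T(E)+\tan\theta\,\operatorname{Im}T(E).$$
Let $J$ be a real function with $J$ and $1/J$ bounded. The formula of Gesztesy–Makarov [10] and Pushnitski [9] states that, for almost every $E$, the limit $T(E)$ exists in norm and
$$\xi(E;G^2/J)=\frac1\pi\int_{-\pi/2}^{\pi/2}\operatorname{ind}\big(P(J+K_\theta(E)),P(J)\big)\,d\theta.\tag{2.2}$$
The theorem in [9] applies when $G(H_0+1)^{-1/2}$ is compact, $G1_I(H_0)$ is Hilbert–Schmidt for bounded $I$, and $e^{-(H_0+G^2/J)}-e^{-H_0}$ is trace class. All three conditions hold here; for the last, see [1, Theorem 2.1].

Take $J=\operatorname{sgn}V$, with $J=1$ where $V=0$. The integrand in (2.2) is $\pi$-periodic. Hence (2.1) gives, for $\lambda,\mu$ outside a null set and every $\sigma\in\mathbb R$,
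$$\xi(\mu;V)-\xi(\lambda;V)\le\frac1\pi\int_{-\pi/2}^{\pi/2}n_-\big(K_{\theta+\sigma}(\mu)-K_\theta(\lambda)\big)\,d\theta.\tag{2.3}$$

For fixed $0<s\le\frac12$ we have $P(J-s)=P(J)$ and $G^2/(J-s)\le V+2s|V|$. Using (2.2) also with $J-s$, we obtain, again outside a null set,
$$\xi(\lambda;V)-\xi(\mu;V+2s|V|)\le\frac1\pi\int_{-\pi/2}^{\pi/2}n_-\big(s+K_\theta(\lambda)-K_\theta(\mu)\big)\,d\theta.\tag{2.4}$$

## 3. A weak trace class bound for the free resolvent

Let $s_j(A)$ be the singular values of $A$, and let $n(s;A)=\#\{j:s_j(A)>s\}$. We use the Ky Fan inequalities for sums and products without comment.

Call $F$ a *half-space kernel of mass $m$* if
$$F(X)=1_{\{e\cdot X>0\}}\int e^{ik\cdot X}\,d\nu(k)$$
for a unit vector $e$ and a complex measure $\nu$ of total variation at most $m$. The next lemma is a case of the classical weak type estimate for Volterra operators due to Krein and Matsaev; see [14].

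**Lemma 5.** For such $F$ and real $g\in L^2$, the operator $Z$ with kernel $g(X)F(X-X')g(X')$ satisfies $s_j(Z)\le Cm\|g\|_2^2/j$.

*Proof.* By splitting $\nu$ into four parts, we may assume $\nu\ge0$. Then $B=Z+Z^*\ge0$ and $\operatorname{tr}B\le m\|g\|_2^2$.

The operator $Z$ is Hilbert–Schmidt. For $l\ge2$ we have $\operatorname{tr}Z^l=0$, because the cyclic product of its kernels vanishes. Thus $\det_2(1+tZ)=1$ for small $t$, and by analyticity for all $t$. For $t>0$, the product rule for $\det_2$ gives
$$e^{t\operatorname{tr}B}=\det\big((1+tZ)^*(1+tZ)\big)=\det(1+tB+t^2Z^*Z)\ge(1+t^2s_j(Z)^2)^j.$$
If $s_j(Z)\neq0$, take $t=1/s_j(Z)$. ∎

For $a\in C_c^\infty(\mathbb R^d)$ and $E\ne0$, let $R_{a,E}$ be the convolution operator with symbol $a(k)(k^2-E-i0)^{-1}$.

**Lemma 6.** Let $I\subset\mathcal R$ be compact and let $k_0>0$. If $0\ne E\in I$ and $a$ is supported in $\{|k|\le k_0\}$, then for real $g\in L^2$,
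$$s_j(gR_{a,E}\,g)\le C_{I,k_0}\|a\|_{C^1}\|g\|_2^2/j.$$

*Proof.* We show that the kernel of $R_{a,E}$ is almost everywhere a sum of a bounded number of half-space kernels of mass $C\|a\|_{C^1}$. An integrable symbol contributes two such kernels, with mass bounded by its $L^1$ norm.

First let $E=1$. Away from the unit sphere the symbol is integrable. By a partition of unity and symmetry, we may assume that $a$ is supported where $k_1\ge c$ and $|k'|\le1-c$. Here $k=(k_1,k')$, and $c>0$ depends only on $d$. Put
$$\kappa=\sqrt{1-|k'|^2},\qquad b(k)=\frac{a(k)}{k_1+\kappa},\qquad b_0(k')=b(\kappa,k').$$
The symbol equals
$$b_0\Big[\frac1{k_1-\kappa-i0}-\frac1{k_1-\kappa-i}\Big]+\Big[\frac{b-b_0}{k_1-\kappa}+\frac{b_0}{k_1-\kappa-i}\Big].$$
The second term is supported in $|k'|\le1$ and bounded by $C\|a\|_{C^1}(1+k_1^2)^{-1}$, so it is integrable. The first term has kernel
$$i(2\pi)^{1-d}\,1_{\{X_1>0\}}(1-e^{-|X_1|})\int b_0(k')e^{i(\kappa X_1+k'\cdot X')}\,dk'.$$
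This has the required form, since $e^{-|X_1|}$ is the Fourier transform of a probability measure.

For general $E>0$, choose $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ on $\{k^2\le2\}$. Split $a$ using $\phi(k/\sqrt E)$. Dilating a half-space kernel preserves its mass. By scaling, the inner part therefore contributes mass at most $CE^{d/2-1}\|a\|_{C^1}$.

The symbol of the outer part is bounded by $3|a|/(k^2+|E|)$, and so is the whole symbol when $E<0$. This function has $L^1$ norm at most $C\|a\|_\infty$, uniformly for $E\in I\subset\mathcal R$. ∎

**Proof of Theorem 3.** By monotonicity we may assume that $V$ has one sign. By our convention it suffices to bound the right side of (2.2), and by scaling we may do so at $\lambda=1$.

With $\phi$ as above, write $T(1)=S+A$, where
$$S=GR_{\phi,1}G,\qquad 0\le A\le3G(H_0+1)^{-1}G.$$
Lemma 6 gives $n(\frac14;\operatorname{Re}S)\le C\|V\|_1$. The operator $B=\operatorname{Im}T(1)\ge0$ has trace $\pi N_0'(1)\|V\|_1$. Therefore
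$$\frac1\pi\int_{-\pi/2}^{\pi/2} n(\tfrac14;\tan\theta\,B)\,d\theta=\frac2\pi\sum_j\arctan(4s_j(B))\le C\|V\|_1.$$

If $V\ge0$, take $J=1$. The index in (2.2) counts the eigenvalues of $K_\theta(1)$ below $-1$. Since $A\ge0$, their number is at most $n(\frac14;\operatorname{Re}S)+n(\frac14;\tan\theta\,B)$. This proves the upper bound.

If $V\le0$, take $J=-1$. Minus the index counts the eigenvalues of $K_\theta(1)$ in $[1,\infty)$. Their number is at most the same sum plus $n(\frac13;A)$. By the Birman–Schwinger principle, $n(\frac13;A)$ is at most the number of eigenvalues of $H_0-9V_-$ below $-1$. The Cwikel–Lieb–Rozenblum and Lieb–Thirring inequalities [19] bound that number by $C_{d,r}\int V_-^r$. ∎

## 4. The one-sided estimate

Fix a compact interval $I\subset\mathcal R$ and a compact set $\Lambda\subset\mathbb R^{d_1}$. No constant in this section depends on $\Lambda$. Let $\mathcal F$ be the space of $f\in L^1\cap H^{-1}$ vanishing outside $\Lambda\times Q$, with the norm
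$$\|f\|_*=\|(H_0+1)^{-1}f\|_2 .$$
Put $M=400$ and $\beta=1/M$.

**Lemma 7.** Let $0<\rho\le1$ and $0\ne E\in I$. Suppose that $a$ is supported in $\{|k|\le k_0,\ p\in S\}$. For each $s>0$ there is a subspace of $\mathcal F$, of codimension at most
$$C_{I,k_0}\,|\Lambda^{1/\rho}|\;|S^\rho|^{1-\beta}\big(\|a\|_{C^1}/s\big)^\beta,$$
on which $|\langle f,R_{a,E}f\rangle|\le s\|f\|_*^2$.

*Proof.* We may assume $S\subset\{|p|\le k_0\}$. Put $\mathcal V=|\Lambda^{1/\rho}|$.

Choose nonnegative Schwartz functions $\varphi_i$ on $\mathbb R^{d_i}$ with Fourier support in the ball of radius $1/M$. Require $\varphi_1>0$ on $\{|x|\le2\}$ and $\varphi_2>0$ on $Q^1$. Define
$$w(x,y)=\varphi_2(y)\int_{\Lambda^{1/\rho}}\rho^{d_1}\varphi_1(\rho(x-x'))\,dx'.$$
This is a Schwartz function with uniformly bounded derivatives, and $\|w\|_2^2\le C\mathcal V$. Its Fourier support lies in $\{|p|\le\rho/M,\ |q|\le1/M\}$. Also $w\ge c>0$ on $\Lambda^1\times Q^1$, because $\Lambda^{1/\rho}$ contains the ball of radius $1/\rho$ about each point of $\Lambda$.

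Let $\Pi$ be the Fourier projection onto $S^\rho\times\{|q|\le k_0+1\}$. Fourier supports add under multiplication, so
$$Y:=w^MR_{a,E}w^M=\Pi(w\Pi)^{M-1}\,(wR_{a,E}w)\,(\Pi w)^{M-1}\Pi.$$
The squared Hilbert–Schmidt norm of $w\Pi$ is at most $C\mathcal V|S^\rho|$. Hence $s_j(w\Pi)^2\le C\mathcal V|S^\rho|/j$. Applying Lemma 6 to the middle factor, we get
$$s_j(Y)\le C\|a\|_{C^1}|S^\rho|^{M-1}(\mathcal V/j)^M.\tag{4.1}$$

Choose $\chi$ with uniformly bounded derivatives, equal to $1$ on $\Lambda\times Q$ and supported in $\Lambda^1\times Q^1$. For $f\in\mathcal F$ put $\tilde f=\Pi(\chi w^{-M}f)$. Multiplication by $\chi w^{-M}$ is uniformly bounded on $H^{-2}$. Thus
$$\|\tilde f\|_2\le C_1\|f\|_*,\qquad \langle f,R_{a,E}f\rangle=\langle\tilde f,Y\tilde f\rangle .$$
Require $\tilde f$ to be orthogonal to the right singular vectors of $Y$ whose singular values exceed $s/C_1^2$. By (4.1), the number of these conditions satisfies the stated bound. ∎

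**Proposition 8.** There are $C,\varepsilon_0>0$, depending only on $I$ and $d$, with the following properties. Let $V$ be admissible and supported in $\Lambda\times Q$, and let $0<\varepsilon\le\varepsilon_0$.

(a) For almost every $\lambda$ with $\lambda,\lambda+\varepsilon\in I$,
$$\xi(\lambda+\varepsilon;V)\le\xi(\lambda;V)+C\varepsilon^{1/13}|\Lambda^{1/\varepsilon}|.$$

(b) If $\varepsilon$ is also sufficiently small in terms of $\||V|^{1/2}(H_0+1)^{-1}\|$, then for almost every such $\lambda$,
$$\xi(\lambda;V)\le\xi\big(\lambda+\varepsilon;V+2\sqrt\varepsilon\,|V|\big)+C\varepsilon^{1/13}|\Lambda^{1/\varepsilon}|.$$

*Proof.* Put $\mu=\lambda+\varepsilon$, $\rho=\varepsilon^{1/6}$ and $\sigma=\rho^{1/2}$. We may assume $\lambda,\mu\ne0$.

**Step 1: separating the grazing momenta.** Fix $\phi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on $\{k^2\le1+\max_{E\in I}|E|\}$. Fix a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Set
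$$a(k)=\phi(k)\,\psi\big((p^2-\lambda)/\rho\big),\qquad S=\{p:|p^2-\lambda|\le3\rho\}.$$
Then $\|a\|_{C^1}\le C/\rho$ and $|S^\rho|\le C\rho^{1/2}$.

Let $f\in\mathcal F$ with $\|f\|_*=1$. Let $h(t)\,dt$ be the image of the measure $(1-a)|\hat f|^2dk$ under $k\mapsto k^2$. Thus $h\ge0$. We claim that, for small $\rho$,
$$|h^{(j)}(t)|\le\rho^{-1-j}\qquad(|t-\lambda|\le\rho,\ j=0,1,2).\tag{4.2}$$

If $d_2=0$, then $h$ vanishes on this interval. If $d_2\ge1$, then on this interval
$$h(t)=\frac12\int_{p^2<\lambda-2\rho}\Big(1-\psi\big(\tfrac{p^2-\lambda}\rho\big)\Big)(t-p^2)^{\frac{d_2}2-1}\int_{\mathbb S^{d_2-1}}\big|\hat f(p,\sqrt{t-p^2}\,e)\big|^2\,de\,dp,$$
and $t-p^2\ge\rho$ in the integral.

Since $f$ vanishes for $y\notin Q$, the function $\hat f(p,\cdot)$ equals its own convolution with a fixed Schwartz function. For bounded $p,q$ it follows that
$$|\partial_q^\alpha\hat f(p,q)|^2\le C_\alpha\int\frac{|\hat f(p,q')|^2}{(1+p^2+q'^2)^2}\,dq'.$$
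Differentiation under the integral now gives $|h^{(j)}|\le C\rho^{-1/2-j}$, which proves (4.2).

For $E\in[\lambda,\mu]$ define $r(E)=\mathrm{p.v.}\int h(t)(t-E)^{-1}dt$. If $f=Gv$ and $E\in\{\lambda,\mu\}$, then
$$\langle v,T(E)v\rangle=r(E)+i\pi h(E)+\langle f,R_{a,E}f\rangle.\tag{4.3}$$

**Step 2: a subspace of small codimension.** For $|\theta|<\pi/2$ write
$$\tau=\tan\theta,\qquad\tau'=\tan(\theta+\sigma),\qquad L=1+|\tau|+|\tau'|.$$
Call $\theta$ *good* if $|\theta|\le\pi/2-2\sigma$, and *bad* otherwise. For good $\theta$ we have $\tau'-\tau\ge\sigma$ and $|\tau|,|\tau'|\le1/\sigma$.

By Lemma 7, choose a subspace $\mathcal F_\theta$ on which each of the following forms has modulus at most $\varepsilon^2L^{-1}\|f\|_*^2$:

1. $\langle f,R_{a,E}f\rangle$ for $E=\lambda,\mu$;
2. $\langle f,a(D)f\rangle$, which corresponds to the amplitude $(k^2-\lambda)a$ at energy $\lambda$;
3. if $\theta$ is bad, $\langle f,R_{\phi,E}f\rangle$ for $E=\lambda,\mu$.

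Then
$$\operatorname{codim}\mathcal F_\theta\le C|\Lambda^{1/\rho}|\,(L\varepsilon^{-2})^\beta\big(\rho^{(1-3\beta)/2}+1_{\rm bad}(\theta)\big).$$
We have $\int L^\beta d\theta\le C$ and $\int_{\rm bad}L^\beta d\theta\le C\sigma^{1-\beta}$. The integral of the right side over $\theta$ is therefore at most
$$C|\Lambda^{1/\rho}|\,\varepsilon^{\frac1{12}-\frac{9\beta}4}\le C|\Lambda^{1/\varepsilon}|\,\varepsilon^{1/13}.\tag{4.4}$$

From now on let $f\in\mathcal F_\theta$ with $\|f\|_*=1$. For bad $\theta$, condition 3 gives
$$\pi h(E)\le\operatorname{Im}\langle f,R_{\phi,E}f\rangle\le\varepsilon^2/L\qquad(E=\lambda,\mu).\tag{4.5}$$

**Step 3: the increments of $h$ and $r$.** Since $h(\lambda\pm\rho^4)\ge0$, Taylor's formula and (4.2) give $|h'(\lambda)|\le\rho^{-4}h(\lambda)+\rho/2$. Hence
$$|h(E)-h(\lambda)|\le\rho^2h(\lambda)+\varepsilon\rho\qquad(\lambda\le E\le\mu).\tag{4.6}$$

For these $E$,
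$$r'(E)=\int_0^\infty\frac{h(E+t)+h(E-t)-2h(E)}{t^2}\,dt.$$
Condition 2 gives $\frac12\le\int h(t)(1+t)^{-2}dt\le1$. Splitting the integral for $r'$ at $t=\rho/2$, we obtain
$$|r'(E)|\le C\rho^{-2}.\tag{4.7}$$

For a lower bound, split instead at $t=\rho^4$. Choose $c_0\in(0,1]$ such that $(t-E)^{-2}\ge c_0(1+t)^{-2}$ for all $t\ge0$ and $E\in I$. By (4.2),
$$r'(E)\ge-\rho-2\rho^{-4}h(E)+\int_{|t-E|>\rho^4}\frac{h(t)\,dt}{(t-E)^2}\ge\frac{c_0}2-3\rho-2\rho^{-4}h(E).$$
Integrate over $[\lambda,\mu]$ and use (4.6). For small $\rho$ this gives
$$r(\mu)-r(\lambda)\ge c_0\varepsilon/3-4\rho^2h(\lambda).\tag{4.8}$$

**Step 4: proof of (a).** Let $f=Gv$ be as above. By (4.3) and condition 1,
$$\langle v,(K_{\theta+\sigma}(\mu)-K_\theta(\lambda))v\rangle\ge r(\mu)-r(\lambda)+\pi\tau'h(\mu)-\pi\tau h(\lambda)-2\varepsilon^2.$$
For good $\theta$, write
$$\tau'h(\mu)-\tau h(\lambda)=(\tau'-\tau)h(\lambda)+\tau'\big(h(\mu)-h(\lambda)\big).$$
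By (4.6) and (4.8), the form is then at least
$$\varepsilon\big(c_0/3-\pi\rho^{1/2}-2\varepsilon\big)+h(\lambda)\big(\pi\rho^{1/2}-\pi\rho^{3/2}-4\rho^2\big).$$
For bad $\theta$, (4.5) and (4.8) show that it is at least $c_0\varepsilon/3-C\varepsilon^2$.

Both expressions are positive for small $\varepsilon$. Thus the form is nonnegative on $\{v:Gv\in\mathcal F_\theta\}$, and
$$n_-\big(K_{\theta+\sigma}(\mu)-K_\theta(\lambda)\big)\le\operatorname{codim}\mathcal F_\theta.$$
Now (2.3) and (4.4) prove (a).

**Step 5: proof of (b).** On the same subspace, use (4.3), (4.7) and condition 1. Bound the terms containing $h$ by (4.2) for good $\theta$ and by (4.5) for bad $\theta$. This gives
$$|\langle v,(K_\theta(\lambda)-K_\theta(\mu))v\rangle|\le C\rho^{7/2}\|Gv\|_*^2\le C\rho^{7/2}\|G(H_0+1)^{-1}\|^2\|v\|^2.$$
For small $\varepsilon$, the right side is at most $\rho^3\|v\|^2=\sqrt\varepsilon\,\|v\|^2$. Apply (2.4) with $s=\sqrt\varepsilon$, and then (4.4). ∎

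## 5. Convergence and continuity

**Proof of Theorem 1.** We work on a compact interval in the interior of $I\subset\mathcal R$. Choose $0\le\varphi\in C_c^\infty(1,2)$ with integral one, and set
$$A_\varepsilon^\pm g(\lambda)=\int\varphi(t)\,g(\lambda\pm\varepsilon t)\,dt.$$
For fixed small $\varepsilon$ and all large $n$, we have $|\Lambda_n^{1/\varepsilon}|\le2|\Lambda_n|$. Proposition 8(a) then gives
$$A_\varepsilon^+u_n-C\varepsilon^{1/13}\le u_n\le A_\varepsilon^-u_n+C\varepsilon^{1/13}.\tag{5.1}$$
The outer terms are continuous, so (5.1) holds at every point.

Distributional convergence implies $A^\pm_\varepsilon u_n\to A^\pm_\varepsilon u$ locally uniformly. Thus the $u_n$ are locally uniformly bounded for large $n$, and $u\in L^\infty_{\rm loc}$.

Passing to the limit in Proposition 8(a) gives
$$u(\mu)\le u(\lambda)+C(\mu-\lambda)^{1/13}\tag{5.2}$$
for all Lebesgue points of $u$ with $0<\mu-\lambda\le\varepsilon_0$.

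Fix $\lambda_0$. In (5.2), first let $\lambda\downarrow\lambda_0$ along a sequence realising the lower limit, and then let $\mu\downarrow\lambda_0$. This shows that $u(\lambda_0+0)$ exists along Lebesgue points. The left limit exists in the same way. Take the right-continuous version of $u$. It has one-sided limits everywhere, and hence at most countably many jumps.

Finally, evaluate (5.1) at $\lambda_n$ and let $n\to\infty$. Since $A_\varepsilon^\pm u(\lambda)\to u(\lambda\pm0)$ as $\varepsilon\to0$, we obtain (1.1). Uniform convergence on compact sets of continuity points follows from (1.1) by compactness. ∎

**Proof of Theorem 4(a).** We use the method of [6] for averaging over the couplings. Let $u=-N_s$. As $u$ is locally bounded, it suffices to treat small $\varepsilon$.

Fix $\lambda_0\in I$, and let $\langle\cdot\rangle_\pm$ denote the average over $\lambda_0\pm[\varepsilon,2\varepsilon]$. By (5.2), the oscillation of $u$ on $[\lambda_0-\varepsilon,\lambda_0+\varepsilon]$ is at most
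$$\langle u\rangle_--\langle u\rangle_++C\varepsilon^{1/13}.$$

Suppose $|\alpha_j|\le\alpha_*$. Put $s=2\alpha_*\sqrt{3\varepsilon}$ and $W_n=\sum_{j\in\Lambda_n\cap\mathbb Z^{d_1}}U(x-j,y)$. Define
$$Z_n=|\Lambda_n|^{-1}\big\langle\xi(\cdot\,;V_{\omega,n}+sW_n)-\xi(\cdot\,;V_{\omega,n})\big\rangle_+\ge0.$$
The norms in Proposition 8(b) are uniformly bounded for this model. Apply that estimate with step $3\varepsilon$, and use monotonicity and Theorem 1. Almost surely,
$$\langle u\rangle_--\langle u\rangle_+\le\liminf_n Z_n+C\varepsilon^{1/13}.$$
By Fatou's lemma, it remains to prove $\mathbb EZ_n\le C\gamma(\sqrt\varepsilon)|\log\varepsilon|^d$.

Raise the couplings by $s$ one at a time. At a given step, fix all other couplings and let $\Phi(\alpha)$ be $\langle\xi\rangle_+$ as a function of the remaining one. This function is nondecreasing. Fubini's theorem for the measure $d\Phi$ gives
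$$\mathbb E[\Phi(\alpha_0+s)-\Phi(\alpha_0)]\le\gamma(s)\,[\Phi(\alpha_*+1)-\Phi(-\alpha_*-1)].$$
By the chain rule, the last bracket is the average of a spectral shift function for a single-site perturbation.

For such a perturbation and bounded, compactly supported $g$, [6, Theorem 2(ii)] states that
$$\int g\,\xi\le C e^{\sup\operatorname{supp}g}+C\log^d(1+\|g\|_\infty)\,\|g\|_1.$$
The constants depend only on $d$, the diameter of the support of the perturbation, and Kato bounds for the negative parts of the potentials. The bracket is therefore at most $C|\log\varepsilon|^d$.

Sum over the $|\Lambda_n|$ sites and use $\gamma(s)\le C\gamma(\sqrt\varepsilon)$. ∎

## 6. Bounded variation

We prove Theorem 4(b). Thus $d_2=1$ and $V_\omega\ge0$, and we may assume that $V_\omega$ is not almost surely zero. Write $H=H_0+V_\omega$ and $\mathsf C=[-\frac12,\frac12]^{d_1}$.

We express $N_s'$ as a limit of signed measures and bound their negative parts uniformly. The main difficulty is the contribution of grazing waves.

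**Step 1: the local formula.** We recall the argument behind [1, Corollary 5.5]. For two nonnegative potentials, the Feynman–Kac formula bounds the difference of their diagonal heat kernels at $X$ by a Gaussian in the distance from $X$ to the set where they differ. Hence
$$\operatorname{tr}\big(e^{-t(H_0+V_{\omega,n})}-e^{-tH_0}\big)=\int_{\Lambda_n\times\mathbb R}(e^{-tH}-e^{-tH_0})(X,X)\,dX+O(n^{d_1-1}).$$
The left side equals $-t\int e^{-t\lambda}\xi(\lambda;V_{\omega,n})\,d\lambda$. Divide by $|\Lambda_n|$ and take expectations. Theorems 1 and 3 justify dominated convergence, and give
$$t\int e^{-t\lambda}N_s(\lambda)\,d\lambda=\int_{\mathbb R}\mathbb E\int_{\mathsf C}(e^{-tH}-e^{-tH_0})(x,y;x,y)\,dx\,dy.\tag{6.1}$$
The $y$-integral converges absolutely.

**Step 2: stationary fibres.** Let $T_j$ be the shifts on the probability space, so that $V_\omega(x+j,y)=V_{T_j\omega}(x,y)$. Let $\mathfrak H$ be the Hilbert space of random functions satisfying $\psi(\omega,x+j,y)=\psi(T_j\omega,x,y)$, with
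$$\|\psi\|^2=\mathbb E\int_{\mathsf C\times\mathbb R}|\psi|^2.$$
For $p\in\mathbb R^{d_1}$, define by its quadratic form the operator
$$\mathfrak h_p=(D_x+p)^2-\partial_y^2+V_\omega\quad\text{on }\mathfrak H.$$
Its form domain does not depend on $p$.

As in Floquet theory, $e^{-t\mathfrak h_p}$ acts through the kernel $e^{-ipx}e^{-tH}(X,X')e^{ipx'}$. Indeed, after multiplication by $e^{ipx}$, a stationary solution of the resolvent equation at a negative energy is almost surely the unique solution in a polynomially weighted $H^1$ space. This identifies the resolvents, and hence the semigroups.

The functional $\ell_y\psi=\mathbb E\int_{\mathsf C}\psi(\omega,x,y)\,dx$ is bounded on the form domain. Write
$$m_y(z,p)=\ell_y(\mathfrak h_p-z)^{-1}\ell_y^*=\int\frac{d\mu_{y,p}(\lambda)}{\lambda-z},\qquad\mu_{y,p}\ge0.$$
The kernel formula gives
$$\int e^{-t\lambda}d\mu_{y,p}=\int e^{ip\cdot w}\,\mathbb E\int_{\mathsf C}e^{-tH}(x,y;x+w,y)\,dx\,dw.$$
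This is the nonnegative Fourier transform of a continuous integrable function of $w$, so Fourier inversion applies at $w=0$.

For $V=0$, the measure $\mu_{y,p}$ is
$$d\mu^0_p=1_{\{\lambda>p^2\}}\frac{d\lambda}{2\pi\sqrt{\lambda-p^2}}.$$
For $\delta>0$, define a signed measure on $[0,\infty)$ by
$$\nu_\delta=(2\pi)^{-d_1}\iint e^{-\delta(|y|-1)_+}(\mu_{y,p}-\mu_p^0)\,dp\,dy.$$
By (6.1),
$$\lim_{\delta\downarrow0}\int e^{-t\lambda}d\nu_\delta=t\int e^{-t\lambda}N_s(\lambda)\,d\lambda\qquad(t>0).\tag{6.2}$$

It suffices to prove that the negative parts of these measures satisfy
$$\sup_{\delta>0}\int e^{-\lambda}d\nu_\delta^-<\infty.\tag{6.3}$$
Indeed, (6.2) and (6.3) bound the total variation of $e^{-\lambda}\nu_\delta$ as $\delta\downarrow0$. Let $e^{-\lambda}\nu$ be a weak-* limit point. Equation (6.2) for $t>1$ and uniqueness of Laplace transforms then give $N_s(\lambda)=\nu([0,\lambda])$ almost everywhere.

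**Step 3: the exterior of the layer.** The region $|y|\le1$ contributes at least $-2\,dN_0$ to $\nu_\delta$. We treat $y\ge1$; the region $y\le-1$ is handled in the same way.

For $\operatorname{Im}z>0$, let $\varkappa=\sqrt{z-p^2}$ with $\operatorname{Im}\varkappa>0$, and put $m=m_1$. Consider
$$g(y,y')=\ell_y(\mathfrak h_p-z)^{-1}\ell_{y'}^*.$$
Test the resolvent equation against functions of $y$ alone. For $y,y'>\frac12$, this shows that $g$ solves $(-\partial^2-\varkappa^2)g=\delta(y-y')$ in each variable. It is also square integrable in each variable. Therefore
$$g(y,y')=\frac{i}{2\varkappa}e^{i\varkappa|y-y'|}+\Big(m-\frac i{2\varkappa}\Big)e^{i\varkappa(y+y'-2)}.\tag{6.4}$$
Moreover,
$$\operatorname{Im}m=\operatorname{Im}z\,\|(\mathfrak h_p-z)^{-1}\ell_1^*\|^2\ge\operatorname{Im}z\int_1^\infty|g(y,1)|^2dy=\operatorname{Re}\varkappa\,|m|^2.\tag{6.5}$$

In particular $|m|\le1/\operatorname{Re}\varkappa$. Thus $\mu_{y,p}$ is absolutely continuous on $(p^2,\infty)$ for $y\ge1$. On that interval we use the boundary values of $m$, which exist almost everywhere.

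The measure $\int_1^\infty e^{-\delta(y-1)}(\mu_{y,p}-\mu_p^0)\,dy$ is nonnegative on $[0,p^2]$, since $\mu_p^0$ vanishes there. By (6.4), its density on $(p^2,\infty)$ is
$$\frac1\pi\operatorname{Im}\frac{m-i/(2\varkappa)}{\delta-2i\varkappa}\ \ge\ -\frac{|m|}{2\pi\varkappa}-\frac{\delta}{2\pi\varkappa(\delta^2+4\varkappa^2)}.$$
The last fraction has integral $\frac14$ over $\lambda>p^2$. Its contribution to (6.3) is therefore at most $C\int e^{-p^2}dp$.

By (6.5), it remains to show that
$$\mathcal J:=\iint_{\lambda>p^2}e^{-\lambda}\varkappa^{-3/2}\big(\operatorname{Im}m(\lambda+i0,p)\big)^{1/2}d\lambda\,dp<\infty.\tag{6.6}$$

**Step 4: a Poincaré inequality.** Write $\mathcal E(\psi)$ for the quadratic form of $\mathfrak h_0$, which includes the potential. We claim that
$$|\ell_1\psi|^2\le C\,\mathcal E(\psi).\tag{6.7}$$

Let $\psi_j$ be the mean of $\psi$ on $(\mathsf C+je_1)\times[-1,1]$. Choose $a_0>0$ with $\mathbb P(\alpha_0\ge a_0)>0$. By the local trace and Poincaré inequalities and stationarity, each of
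$$|\ell_1\psi-\mathbb E\psi_0|^2,\qquad\mathbb E|\psi_{j+1}-\psi_j|^2,\qquad\mathbb E\big[1_{\{\alpha_{je_1}\ge a_0\}}|\psi_j|^2\big]$$
is at most $C\mathcal E(\psi)$.

Let $j_*$ be the first $j\ge0$ with $\alpha_{je_1}\ge a_0$. Then
$$|\psi_0|\le\sum_{j\ge0}\big(1_{\{j_*>j\}}|\psi_{j+1}-\psi_j|+1_{\{j_*=j\}}|\psi_j|\big).$$
The Cauchy–Schwarz inequality gives
$$\mathbb E|\psi_0|\le C\mathcal E(\psi)^{1/2}\sum_{j\ge0}\mathbb P(j_*\ge j)^{1/2}.$$
The series is geometric, which proves (6.7).

**Step 5: a dispersion relation at fixed angle.** We use analyticity in the wave number at a fixed angle of incidence. This idea is familiar from dispersion relations in potential scattering [20].

Fix $v\in\mathbb R^{d_1}$ with $|v|<1$, and $\eta>0$. Define a map from the form domain to its dual by
$$L(\zeta)=\zeta^{-1}\mathfrak h_0+2v\cdot D_x-(1-v^2)\zeta-i\eta.$$
For $\operatorname{Im}\zeta>0$, the form
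$$-\operatorname{Im}L(\zeta)=|\zeta|^{-2}(\operatorname{Im}\zeta)\,\mathfrak h_0+(1-v^2)\operatorname{Im}\zeta+\eta$$
is coercive, because $\mathfrak h_0\ge0$. Thus $\Phi(\zeta)=\ell_1L(\zeta)^{-1}\ell_1^*$ is analytic in the upper half-plane, with $\operatorname{Im}\Phi\ge0$.

For real $\zeta>0$, the map $\zeta L(\zeta)=\mathfrak h_{\zeta v}-\zeta^2-i\eta\zeta$ is also invertible. So $\Phi$ extends continuously to these points, with
$$\Phi(\zeta)=\zeta\,m(\zeta^2+i\eta\zeta,\zeta v).$$

For $\psi=L(i)^{-1}\ell_1^*$, inequality (6.7) gives
$$\mathcal E(\psi)\le\operatorname{Im}\Phi(i)\le|\ell_1\psi|\le C\mathcal E(\psi)^{1/2}.$$
Hence $\operatorname{Im}\Phi(i)\le C$, uniformly in $v$ and $\eta$. The Herglotz representation yields
$$\int_0^\infty\frac{\operatorname{Im}\Phi(\zeta)}{1+\zeta^2}\,d\zeta\le\pi\operatorname{Im}\Phi(i)\le C.$$
Let $\eta\downarrow0$. By Fatou's lemma, for almost every $|v|<1$,
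$$\int_0^\infty\frac{\zeta\operatorname{Im}m(\zeta^2+i0,\zeta v)}{1+\zeta^2}\,d\zeta\le C.\tag{6.8}$$

Finally, substitute $\lambda=\zeta^2$ and $p=\zeta v$ in (6.6). Then $\varkappa=\zeta\sqrt{1-v^2}$, and
$$\mathcal J=2\int_{|v|<1}(1-v^2)^{-3/4}\int_0^\infty\zeta^{d_1-1}e^{-\zeta^2}\big(\zeta\operatorname{Im}m(\zeta^2+i0,\zeta v)\big)^{1/2}d\zeta\,dv.$$
The inner integral is bounded uniformly in $v$, by (6.8) and the Cauchy–Schwarz inequality. The weight $(1-v^2)^{-3/4}$ is integrable on the unit ball. This proves (6.6), hence (6.3) and Theorem 4(b). ∎
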